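\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\be}{\mathbf{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Linear eigenvalue statistics of long products]{Linear eigenvalue statistics of products of a growing number of independent iid random matrices}
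\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n$ be the normalized product of $m$ independent $n\times n$ iid random matrices, where $m$ may grow with $n$. If the entries have three finite moments, we prove that the linear eigenvalue statistics of $P_n$ with analytic test functions have Gaussian limits throughout the range $m=o(n)$. When $m/n\to\alpha\in(0,\infty)$, the outermost eigenvalues converge instead to those of a universal random trace class operator, and the linear statistics have non-Gaussian limits. When $m/n\to\infty$, the fluctuations vanish. If only $2+\delta$ moments are finite, with $0\le\delta<1$, the Gaussian limit holds for $m=O(n^{\delta})$, and the resulting exponent is optimal for every entry distribution. This answers a question of Coston and O'Rourke, who treated fixed $m$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

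\section{Introduction and Background Material}

We study how the eigenvalue fluctuations of a product of independent random matrices depend on the number of factors.

\begin{definition}[Normalized iid matrix]
Let $\xi$ be a complex random variable with $\E\xi=0$ and $\E|\xi|^2=1$. An $n\times n$ matrix is a \emph{normalized iid matrix with atom variable $\xi$} if its entries are independent copies of $n^{-1/2}\xi$. For standard real or complex Gaussian $\xi$, we call it a real or complex \emph{Ginibre matrix}.
\end{definition}

Let $P_n=X_1\cdots X_m$ be a product of independent matrices of this kind. Write $\lambda_1(P_n),\dots,\lambda_n(P_n)$ for its eigenvalues and $\rho(P_n)$ for its spectral radius. For a measurable test function $f:\C\to\C$, the object of interest is
\begin{equation}\label{eq:L}
\cL_n(f):=\sum_{i=1}^n f(\lambda_i(P_n))-nf(0).
\end{equation}

\subsection{Fluctuations for a Fixed Number of Factors}

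For $m=1$ and analytic $f$, the central limit theorem for \eqref{eq:L} goes back to Rider and Silverstein \cite{RiS}; see also \cite{NP,OR}. Coston and O'Rourke extended it to products.

\begin{theorem}[Theorem 2.2 from \cite{CO}]\label{thm:CO}
Fix $m$, and suppose the atom variables are real and have a finite moment of some order greater than four. Let $f_1,\dots,f_d$ be analytic near the closed unit disk and bounded elsewhere. After a deterministic centering, $(\cL_n(f_i))_{i\le d}$ converges in distribution to a Gaussian vector. Its covariance depends neither on $m$ nor on the atom variables.
\end{theorem}

For fixed $m$, the moment hypothesis has since been lowered to two. Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} proved for $m=1$ that $\det(I-zP_n)$ converges on the unit disk to the exponential of a Gaussian analytic function. Han \cite[Section 2]{H1} carried their argument over to any fixed $m$; see also \cite{HL}. The central limit theorem for analytic test functions follows from such a statement by Cauchy's formula.

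Test functions that are only smooth were handled by Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES1,CES2} for $m=1$, and by Kopel, O'Rourke and Vu \cite{KOV} for fixed $m$ under a four moment matching condition.

\subsection{Products with a Growing Number of Factors}

Since the limit in Theorem \ref{thm:CO} is the same for all $m$, Coston and O'Rourke asked what happens when $m$ grows with $n$ \cite[Section 2.1]{CO}. For complex Ginibre factors the eigenvalue density is explicit, and a transition is known to occur when $m$ is comparable to $n$.

\begin{theorem}[Jiang and Qi \cite{JQ}]\label{thm:JQ}
Suppose the factors are complex Ginibre matrices and $m/n\to\alpha\in(0,\infty)$. Let $N$ be a standard real Gaussian variable. Then, for $x>0$,
\begin{equation}\label{eq:JQ}
\P(\rho(P_n)\le x)\longrightarrow\prod_{k=1}^\infty\P\left(N\le\frac{2\log x+\alpha(k-1/2)}{\sqrt\alpha}\right).
\end{equation}
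\end{theorem}

For the same ensemble, Liu and Wang \cite{LW} found the local correlation functions across the transition, and Ma and Meng \cite{MM} obtained convergence rates and the law of the rightmost eigenvalue. Akemann and Byun \cite{AB} studied the real eigenvalues of real Ginibre products in this regime. All of these works rest on exact formulas.

For non-Gaussian entries and growing $m$, there are results on the norm of $P_n$ applied to a fixed vector \cite{HN} and on the global distribution of the singular values \cite{HJ}. Han \cite{H2} proved a tail bound for the block linearization of the product, which bounds $\rho(P_n)$ by a power of $n$. We know of no earlier limit theorem for the eigenvalue fluctuations of such products.

\section{Main Results}

\subsection{Gaussian Fluctuations}

From now on $m=m_n\ge1$ depends on $n$, and
\[
X_j=n^{-1/2}\big(\xi^{(j)}_{ab}\big)_{a,b=1}^n,\qquad P_n=X_1\cdots X_m .
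\]
The entries need not be identically distributed, and their laws may depend on $n$.

\begin{assumption}\label{assump}
Let $\delta\in[0,1]$. We say that the entries satisfy Assumption \ref{assump} \emph{with exponent $\delta$} if
\begin{itemize}
\item for each $n$, the complex variables $\xi^{(j)}_{ab}$ are independent, with $\E\xi^{(j)}_{ab}=0$ and $\E|\xi^{(j)}_{ab}|^2=1$;
\item $\tau_j:=\E(\xi^{(j)}_{ab})^2$ does not depend on $(a,b)$;
\item the family of all the variables $|\xi^{(j)}_{ab}|^{2+\delta}$, over all $n$, is uniformly integrable.
\end{itemize}
\end{assumption}

For a single atom variable $\xi$, the last condition is just $\E|\xi|^{2+\delta}<\infty$.

Given $\tau\in\C$ with $|\tau|\le1$, let $T_1,T_2,\dots$ be independent, possibly degenerate, complex Gaussian variables with
\begin{equation}\label{eq:T}
\E T_k=\begin{cases}\tau^{k/2},&k\text{ even},\\0,&k\text{ odd},\end{cases}
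\qquad \E|T_k-\E T_k|^2=k,\qquad \E(T_k-\E T_k)^2=k\tau^k .
\end{equation}
We write $\hat f(k)$ for the $k$th Taylor coefficient of $f$ at the origin.

\begin{theorem}[Gaussian fluctuations for long products]\label{thm:main}
Suppose Assumption \ref{assump} holds with exponent $\delta\in[0,1]$, and that
\[
m=O(n^\delta),\qquad m=o(n),\qquad \tau_1\cdots\tau_m\to\tau .
\]
Then $\P(\rho(P_n)>1+\eps)\to0$ for every $\eps>0$. If $f_1,\dots,f_d$ are analytic in a neighborhood of the closed unit disk, then
\[
\big(\cL_n(f_i)\big)_{i=1}^d\longrightarrow\Big(\sum_{k\ge1}\hat f_i(k)T_k\Big)_{i=1}^d
\]
in distribution.
\end{theorem}

For real entries, $\tau=1$. The limit of $\cL_n(f)$ then has mean $\frac12(f(1)+f(-1))-f(0)$, and the covariances are $\sum_k k\hat f_i(k)\hat f_j(k)$ and $\sum_k k\hat f_i(k)\overline{\hat f_j(k)}$. These are the contour integrals of \cite{CO}, so Theorem \ref{thm:CO} is contained in the case $\delta=0$. That case is essentially known from \cite{BCG,H1}. The new content is the case $\delta>0$. In particular, three moments allow every sequence $m=o(n)$.

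\subsection{The Critical Regime}

Here we consider two symmetry classes: $\beta=1$ means that all entries are real, and $\beta=2$ means that all $\tau_j$ vanish. A \emph{standard Gaussian} is accordingly real or complex, with second absolute moment one.

For $r\ge1$, let $B_r$ be a Brownian motion on the $r\times r$ real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrices. We normalize it so that the entries of $B_r(1)$ on and above the diagonal are independent, those above the diagonal are standard Gaussians, and those on the diagonal have variance $2/\beta$. Let $Y_r$ solve the linear It\^o equation
\begin{equation}\label{eq:sde}
dY_r=\tfrac12\,dB_r\,Y_r-\tfrac18(r-1+2/\beta)\,Y_r\,dt,\qquad Y_r(0)=I .
\end{equation}

\begin{proposition}\label{prop:s}
For $\alpha>0$ there is a random sequence $s_1\ge s_2\ge\dots\ge0$ in $\ell^2$, unique in law, such that for every $r$
\begin{equation}\label{eq:s}
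Y_r(\alpha)^*Y_r(\alpha)\overset{d}{=}\sum_{i\ge1}s_i^2\,h_ih_i^* .
\end{equation}
Here the $h_i$ are independent standard Gaussian vectors of length $r$, independent of $(s_i)$. Moreover, $\E s_k^2\le e^{-\alpha(k-1)/2}$.
\end{proposition}

Take independent standard Gaussians $(\Gamma_{ij})_{i,j\ge1}$, independent of $(s_i)$, and set
\[
\cK_\alpha:=\big(\sqrt{s_is_j}\,\Gamma_{ij}\big)_{i,j\ge1}.
\]
Almost surely $\sum_i\sqrt{s_i}<\infty$. Hence the entries of $\cK_\alpha$ are almost surely absolutely summable, and $\cK_\alpha$ is a trace class operator on $\ell^2$.

\begin{theorem}[Universality in the critical regime]\label{thm:crit}
Suppose Assumption \ref{assump} holds with exponent $1$, that $\beta\in\{1,2\}$, and that $m/n\to\alpha\in(0,\infty)$. Then $\rho(P_n)\to\rho(\cK_\alpha)$ in distribution. Let $f_1,\dots,f_d$ be continuous on $\C$, with
\begin{equation}\label{eq:mod}
|f_i(z)-f_i(0)|=O\big(|\log|z||^{-1-\gamma}\big)\qquad\text{as }z\to0
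\end{equation}
for some $\gamma>0$. Then
\[
\big(\cL_n(f_i)\big)_{i=1}^d\longrightarrow\Big(\sum_{\lambda}\big(f_i(\lambda)-f_i(0)\big)\Big)_{i=1}^d
\]
in distribution, where $\lambda$ runs over the nonzero eigenvalues of $\cK_\alpha$ with multiplicity. For $f(z)=z$ the limit is $\tr\cK_\alpha$, which is not Gaussian and satisfies
\begin{equation}\label{eq:moments}
\E|\tr\cK_\alpha|\le e^{-\alpha/(4\beta)},\qquad
\E|\tr\cK_\alpha|^2=1,\qquad
\E|\tr\cK_\alpha|^4=e^{2\alpha/\beta}+\tfrac2\beta e^{-\alpha}.
\end{equation}
\end{theorem}

The test functions here need not be analytic. In particular, the eigenvalue point process on $\C\setminus\{0\}$ converges, and its limit depends only on $\alpha$ and $\beta$. Since Theorem \ref{thm:crit} also applies to Ginibre factors, the Jiang--Qi law \eqref{eq:JQ} holds for every atom variable with $\E\xi^2=0$ and $\E|\xi|^3<\infty$.

\subsection{Sharpness}

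We say that the spectrum \emph{collapses} if, in probability, $\rho(P_n)\to0$ and $\cL_n(f)\to0$ for every $f$ analytic near the origin. For an atom variable $\xi$, put
\[
\kappa(\xi):=\sup\{\delta\ge0:\E|\xi|^{2+\delta}<\infty\}.
\]

\begin{theorem}[Collapse of the spectrum]\label{thm:sharp}\leavevmode
\begin{enumerate}[label=\emph{(\roman*)}]
\item If Assumption \ref{assump} holds with exponent $1$, $\beta\in\{1,2\}$, and $m/n\to\infty$, then the spectrum collapses.
\item If all factors have the same atom variable $\xi$, not depending on $n$, and $m\ge n^\theta$ for some $\theta>\kappa(\xi)$, then the spectrum collapses along a subsequence.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let all factors have the same real atom variable $\xi$, and let $m=\lceil n^\theta\rceil$ with $\theta>0$. The conclusion of Theorem \ref{thm:main} holds if $\theta<\min\{1,\kappa(\xi)\}$ and fails if $\theta>\min\{1,\kappa(\xi)\}$.
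\end{corollary}

\begin{proof}
In the first case, apply Theorem \ref{thm:main} with $\delta=\theta$. In the second case, either $\theta>\kappa(\xi)$ and Theorem \ref{thm:sharp}(ii) applies, or $\kappa(\xi)\ge\theta>1$ and Theorem \ref{thm:sharp}(i) applies.
\end{proof}

We do not treat non-analytic test functions when $m=o(n)$, nor the borderline case $\theta=\kappa(\xi)\le1$ with $\E|\xi|^{2+\theta}=\infty$.

\subsection{Outline and Overview}

Following \cite{BCG}, we work with $\det(I-zP_n)$. Its coefficients are orthogonal and have variance at most one, whatever the value of $m$. The difficulty is to find their joint limit. The arguments of \cite{BCG,H1} truncate the entries at a fixed level. This loses a fixed fraction of the variance in each factor, so it is unavailable once $m\to\infty$.

Our main step is a direct comparison with a Gaussian product by Lindeberg's replacement method. A single entry should move a coefficient by about $1/n$, and there are $mn^2$ entries. This suggests a total error of order $mn^2\cdot n^{-2-\delta}=mn^{-\delta}$. Three devices turn this count into a proof.

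First, we replace $X_1$ alone by a Gaussian matrix. This is an instance of the invariance principle for multilinear polynomials \cite{R,MOO}; a principle of this kind was applied to traces of a single iid matrix in \cite{NP}.

Second, we reveal the other factors row by row, from right to left. As in classical proofs of the martingale central limit theorem, we stop when a conditional variance becomes large. Given the revealed rows, all remaining randomness in the hybrid product is Gaussian. High moments are thus available even though the entries have very few.

Third, the Gaussian factor to the left of the current row makes the test function even in that row. This removes the third order term, which would otherwise be too large when $m$ is comparable to $n$.

The Gaussian product is treated by Wick's formula when $m=o(n)$. In the critical regime we use the diffusion limit of Gram matrices, which appears in \cite{LNR}. We recover the singular values from finite corners in the spirit of Olshanski and Vershik \cite{OV}. For unitarily invariant factors, limits of the top singular values in this regime were obtained by Ahn \cite{A}.

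Section \ref{sec:prelim} collects notation and tools. Section \ref{sec:red} reduces the main results to a comparison theorem and two statements about Gaussian products. These are proved in Sections \ref{sec:comp}, \ref{sec:sub} and \ref{sec:critical}. The appendices contain the truncation argument for Theorem \ref{thm:sharp}(ii) and some standard moment estimates.

\section{Preliminary Tools and Notation}\label{sec:prelim}

\subsection{Notation}

Limits are taken as $n\to\infty$. The constants $C,c>0$ may change from line to line, but never depend on $n$ or on the index of a factor. We write $\|v\|$ for the Euclidean norm, $\|M\|_2$ for the Hilbert--Schmidt norm, and $\row_bM$ for the $b$th row of $M$. Empty matrix products equal $I$. For an $n\times n$ matrix $M$, set
\[
Z(M):=\tfrac1n\|M\|_2^2 .
\]
Let $\wedge^kM=(\det M_{I,J})_{|I|=|J|=k}$ be the matrix of $k\times k$ minors, and let $e_k(M):=\tr\wedge^kM$. Then
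\[
q_n(z):=\det(I-zP_n)=\sum_{k\ge0}(-z)^ke_k(P_n).
\]

Let $G_1,\dots,G_m$ be independent of each other and of the $X_j$, where $G_j$ is a normalized iid matrix whose atom variable $g$ is Gaussian with $\E g^2=\tau_j$. Viewed as vectors in $\R^2$, the entries of $X_j$ and $G_j$ have the same mean and covariance. Put $P_n^G:=G_1\cdots G_m$.

Under Assumption \ref{assump}, we write $p:=2+\delta$. We call a variable \emph{admissible} if it has the law of an entry of some $\sqrt nX_j$ or $\sqrt nG_j$. Then
\[
\eta(L):=\sup_{\zeta\text{ admissible}}\E|\zeta|^p\ind{|\zeta|>L}\longrightarrow0\qquad\text{as }L\to\infty .
\]

\subsection{Moment Identities and Inequalities}

\begin{lemma}\label{lem:second}
Let $X$ have independent centered entries of variance $1/n$, and let $M,M'$ be deterministic. Put $\vartheta_k:=\prod_{i=0}^{k-1}(1-i/n)$. Then, for $k\ge1$,
\begin{align}
\E|e_k(XM)-e_k(XM')|^2&=k!\,n^{-k}\|\wedge^kM-\wedge^kM'\|_2^2,\label{eq:iso}\\
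\E\|\wedge^k(XM)\|_2^2&=\vartheta_k\|\wedge^kM\|_2^2 .\label{eq:step}
\end{align}
In particular, $\E|e_k(XM)|^2\le Z(M)^k$, $\E Z(XM)=Z(M)$, and
\begin{equation}\label{eq:var}
\E|e_k(P_n)|^2=k!\,n^{-k}\,\E\|\wedge^k(X_2\cdots X_m)\|_2^2=\vartheta_k^m\le e^{-mk(k-1)/(2n)} .
\end{equation}
\end{lemma}

\begin{proof}
Distinct multilinear monomials in the entries are orthogonal. So the minors $\det X_{I,J}$ are orthogonal, each with second moment $k!\,n^{-k}$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
e_k(XM)=\sum_{I,J}\det X_{I,J}\det M_{J,I},\qquad \det(XM)_{I,I'}=\sum_J\det X_{I,J}\det M_{J,I'} .
\end{equation}
These give \eqref{eq:iso} and \eqref{eq:step}, because $\binom nk k!\,n^{-k}=\vartheta_k$. The other claims follow from $k!\,\|\wedge^kM\|_2^2=k!\,e_k(M^*M)\le\|M\|_2^{2k}$ and from iterating \eqref{eq:step}.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $A$ be a product of $l$ distinct matrices among $G_1,\dots,G_m$, and let $M$ be a deterministic matrix with $n$ rows. For every integer $r\ge1$,
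\[
\E\|AM\|_2^{2r}\le e^{r^2l/n}\|M\|_2^{2r}.
\]
\end{lemma}

\begin{proof}
For a unit vector $v$, the coordinates of $G_jv$ are iid centered Gaussians of variance $1/n$. Diagonalizing their $2\times2$ real covariance shows that $\|G_jv\|^2$ is a convex combination of two variables distributed as $\chi^2_n/n$. Hence
\[
\E\|G_jv\|^{2r}\le\prod_{i=0}^{r-1}(1+2i/n)\le e^{r^2/n}.
\]
Minkowski's inequality over the columns of $M$ gives the case $l=1$. The general case follows by conditioning.
\end{proof}

The next lemma is standard, and is proved in Appendix \ref{app:lemmas}.

\begin{lemma}\label{lem:poly}
Let $Q$ be a multilinear polynomial of degree at most $K$ in independent admissible variables, with coefficients in $\C^d$. Put $\sigma^2:=\E\|Q\|^2$. The following bounds hold uniformly in $Q$ and $d$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If the variables are Gaussian, then $\E\|Q\|^4\le C_K\sigma^4$.
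\item There is a nonincreasing function $\omega=\omega_K$, tending to zero at infinity, such that $\E\|Q\|^2\ind{\|Q\|>L\sigma}\le\omega(L)\sigma^2$ for all $L>0$.
\item If $Q$ is a linear form, then $\E\|Q\|^p\le C\sigma^p$.
\end{enumerate}
\end{lemma}

\subsection{Random Analytic Functions}

For $R\in(0,\infty]$, let $\mathcal H_R$ be the space of analytic functions on $\{|z|<R\}$, with the topology of locally uniform convergence. Part (i) of the following lemma is a variant of \cite[Lemma 3.2]{BCG}.

\begin{lemma}\label{lem:analytic}\leavevmode
\begin{enumerate}[label=\emph{(\roman*)}]
\item Suppose $\E|e_k(P_n)|\le b_k$ for all $k$ and all large $n$, where $\sum_kb_kr^k<\infty$ for every $r<R$. If the finite dimensional distributions of $(e_k(P_n))_k$ converge to those of $(c_k)_k$, then $q_n\to\sum_k(-z)^kc_k$ in distribution in $\mathcal H_R$.
\item Suppose $q_n\to q$ in distribution in $\mathcal H_R$, where $q$ almost surely has no zeros. Let $0<r<R$. Then $\P(\rho(P_n)\ge1/r)\to0$. Moreover, jointly for finitely many $f$ analytic near $\{|z|\le1/r\}$,
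\begin{equation}\label{eq:contour}
\cL_n(f)\longrightarrow-\frac1{2\pi\sqrt{-1}}\oint_{|z|=r}f(1/z)\frac{q'(z)}{q(z)}\,dz
\end{equation}
in distribution.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The partial sums converge in distribution. On $\{|z|\le r\}$, the supremum of the tail beyond degree $K$ has mean at most $\sum_{k>K}b_kr^k$. By Fatou's lemma the same holds for the limiting series.

(ii) The functions without zeros in $\{|z|\le r\}$ form an open subset of $\mathcal H_R$, and the integral in \eqref{eq:contour} is continuous on it. The function $q_n$ lies in this set exactly when $\rho(P_n)<1/r$. In that case $q_n'/q_n=-\sum_{k\ge1}z^{k-1}\tr P_n^k$ on the contour. The right side of \eqref{eq:contour}, with $q_n$ in place of $q$, is then $\sum_{k\ge1}\hat f(k)\tr P_n^k=\cL_n(f)$. Now use the continuous mapping theorem.
\end{proof}

\section{Reductions}\label{sec:red}

The main results will be deduced from the three theorems below. For fixed $K\ge1$, write $\be(M):=(e_1(M),\dots,e_K(M))\in\C^K\cong\R^{2K}$.

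\begin{theorem}[Comparison]\label{thm:comp}
Suppose Assumption \ref{assump} holds with exponent $\delta\in[0,1]$ and $m=O(n^\delta)$. Let $\Phi:\C^K\to\R$ be smooth and compactly supported. Then
\[
\E\Phi(\be(P_n))-\E\Phi(\be(P_n^G))\longrightarrow0 .
\]
\end{theorem}

\begin{theorem}\label{thm:Gsub}
If $m=o(n)$ and $\tau_1\cdots\tau_m\to\tau$, then $(\tr(P_n^G)^k)_{k\le K}\to(T_k)_{k\le K}$ in distribution for every $K$.
\end{theorem}

\begin{theorem}\label{thm:Gcrit}
If $\beta\in\{1,2\}$ and $m/n\to\alpha\in(0,\infty)$, then $\be(P_n^G)\to\be(\cK_\alpha)$ in distribution for every $K$. Moreover, $\tr\cK_\alpha$ satisfies \eqref{eq:moments} and is not Gaussian.
\end{theorem}

For the rest of this section we take these theorems and Proposition \ref{prop:s} as given.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $q(z):=\exp(-\sum_{k\ge1}T_kz^k/k)$. Almost surely $q$ is analytic and has no zeros in the unit disk. By Newton's identities and Theorem \ref{thm:Gsub}, the first $K$ coefficients of $\det(I-zP_n^G)$ converge jointly to those of $q$. By Theorem \ref{thm:comp}, so do those of $q_n$.

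In view of \eqref{eq:var}, Lemma \ref{lem:analytic}(i) applies with $b_k=1$, and gives $q_n\to q$ in $\mathcal H_1$. Apply Lemma \ref{lem:analytic}(ii) with $r$ close to one. The limit in \eqref{eq:contour} equals $\sum_k\hat f(k)T_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
We use the following facts about trace class operators \cite[Chapter 3]{S}. The Fredholm determinant $q(z):=\sum_k(-z)^ke_k(\cK_\alpha)$ is entire and equals $\prod_\lambda(1-z\lambda)$. In particular $\tr\cK_\alpha=\sum_\lambda\lambda$.

By \eqref{eq:var}, for large $n$ and all $k$,
\begin{equation}\label{eq:decay}
\E|e_k(P_n)|^2\le e^{-\alpha k(k-1)/4}.
\end{equation}
Theorems \ref{thm:comp} and \ref{thm:Gcrit} and Lemma \ref{lem:analytic}(i) therefore give $q_n\to q$ in $\mathcal H_\infty$. By Fatou's lemma, \eqref{eq:decay} also holds for $\cK_\alpha$.

Consider the entire functions equal to one at the origin. By Hurwitz's theorem, the reciprocal of the smallest modulus of a zero is continuous on this set. So is the sum of $f(1/z)-f(0)$ over the zeros $z$, provided $f$ is continuous on $\C$ and constant near the origin. This proves the convergence of $\rho(P_n)$, and of the linear statistics for such $f$.

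It remains to control the small eigenvalues. For $u\ge1$, let $N_n(u)$ be the number of eigenvalues of $P_n$ with modulus at least $e^{-u}$. Jensen's formula, the concavity of the logarithm and Parseval's identity give
\[
uN_n(u)\le\frac1{2\pi}\int_0^{2\pi}\log\big|q_n(e^{2u+\sqrt{-1}\,t})\big|\,dt\le\frac12\log\sum_{k\ge0}|e_k(P_n)|^2e^{4uk}.
\]
By \eqref{eq:decay} and concavity, the right side has mean at most $Cu^2$. Thus $\E N_n(u)\le Cu$. If $f$ satisfies \eqref{eq:mod} and $J$ is large, it follows that
\[
\E\sum_{i:\,|\lambda_i(P_n)|\le\exp(-2^J)}|f(\lambda_i(P_n))-f(0)|\le C\sum_{l\ge J}2^{-l(1+\gamma)}\,\E N_n(2^{l+1})\le C2^{-\gamma J}.
\]
The same argument applies to $\cK_\alpha$. We may therefore multiply $f-f(0)$ by a continuous cutoff vanishing near the origin, at a cost that is arbitrarily small in $L^1$, uniformly for large $n$. This proves the convergence in general. The claims about $\tr\cK_\alpha$ are part of Theorem \ref{thm:Gcrit}.
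\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $M:=X_2\cdots X_m$. By Lemma \ref{lem:second},
\[
\E\Big[\sup_{|z|\le r}|q_n(z)-1|\;\Big|\;M\Big]\le\sum_{k\ge1}\big(r\sqrt{Z(M)}\big)^k .
\]
So if $Z(M)\to0$ in probability, then $q_n\to1$ in $\mathcal H_\infty$, and the spectrum collapses by Lemma \ref{lem:analytic}(ii).

For $l\le m-1$, let $R_l$ be the product of the last $l$ factors. Since $\E[Z(M)\mid R_l]=Z(R_l)$, Jensen's inequality gives
\begin{equation}\label{eq:mono}
\E\min\{1,\sqrt{Z(M)}\}\le\E\min\{1,\sqrt{Z(R_l)}\}.
\end{equation}
Part (ii) follows from \eqref{eq:mono} and Lemma \ref{lem:trunc} in Appendix \ref{app:trunc}.

For part (i), fix $\alpha>0$ and take $l=\lfloor\alpha n\rfloor$. Given $R_l$, the variable $x:=\tr(X_{m-l}R_l)$ is a linear form with second moment $Z(R_l)$. By Lemma \ref{lem:poly}(iii), its third absolute moment is at most $CZ(R_l)^{3/2}$. The Cauchy--Schwarz inequality then gives $\E[|x|\mid R_l]\ge c\sqrt{Z(R_l)}$, with $c$ independent of $\alpha$.

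By Theorem \ref{thm:crit}, $x\to\tr\cK_\alpha$ in distribution. Since $\E|x|^2=1$, the first absolute moments converge as well. Hence
\[
\limsup_{n\to\infty}\E\sqrt{Z(R_l)}\le c^{-1}e^{-\alpha/(4\beta)}.
\]
Insert this in \eqref{eq:mono} and let $\alpha\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:comp}}\label{sec:comp}

In this section, constants may depend on $K$, $\Phi$, $\sup_nm/n^\delta$ and the family of admissible laws. Dependence on a further parameter $H>1$ is shown by a subscript. Note that $m=O(n)$, so the factor $e^{r^2l/n}$ in Lemma \ref{lem:gauss} is bounded for each $r$.

Let $\Psi:\C^K\to\R$ have bounded derivatives up to order four. Let $\mathcal R_\Psi(y,h)$ be the difference between $\Psi(y+h)$ and its second order Taylor polynomial at $y$. Then
\begin{equation}\label{eq:taylor}
|\mathcal R_\Psi(y,h)|\le C\min\{\|h\|^2,\|h\|^3\}\le C\|h\|^p .
\end{equation}
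Suppose $\xi$ and $g$ have the same mean and covariance in $\R^2$, and are independent of a pair $(y,D)$ with $\E\|D\|^2<\infty$. The Taylor polynomials then have equal means, so
\begin{equation}\label{eq:swap}
|\E\Psi(y+\xi D)-\E\Psi(y+gD)|\le\E|\mathcal R_\Psi(y,\xi D)|+\E|\mathcal R_\Psi(y,gD)| .
\end{equation}

Theorem \ref{thm:comp} is the combination of Lemmas \ref{lem:first} and \ref{lem:rest} below. Throughout, $M:=X_2\cdots X_m$.

\subsection{Replacing the First Factor}

\begin{lemma}\label{lem:first}
We have $\E\Phi(\be(X_1M))-\E\Phi(\be(G_1M))\to0$.
\end{lemma}

\begin{proof}
Fix $H>1$ and $\eps>0$, and define the event
\[
\Omega:=\big\{Z(M)\le H,\ \max_b\|\row_bM\|^2\le\eps n\big\}.
\]
We claim that $\P(\Omega^c)\le2/H+o(1)$. This is clear if $m=1$. Otherwise write $M=X_2M'$. Both $Z(M)$ and $Z(M')$ have mean one, so each exceeds $H$ with probability at most $1/H$. Given $M'$, the vector $\row_bM$ is a linear form with second moment $Z(M')$. On $\{Z(M')\le H\}$, Lemma \ref{lem:poly}(ii) gives
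\[
\P\big(\|\row_bM\|^2>\eps n\mid M'\big)\le\frac H{\eps n}\,\omega\big(\sqrt{\eps n/H}\big)=o(1/n).
\]
A union bound over $b$ proves the claim.

Now condition on $M$ and assume that $\Omega$ holds. Replace the entries of $\sqrt nX_1$ by those of $\sqrt nG_1$, one at a time. As a function of the entry $\zeta$ in position $(a,b)$, the vector $\be$ has the form $y+\zeta D_{ab}$, where $y$ and $D_{ab}$ are multilinear in the other entries. By \eqref{eq:CB}, whichever entries have already been replaced,
\[
\sigma_{ab}^2:=\E\|D_{ab}\|^2=\sum_{k=1}^K(k-1)!\,n^{-k}\sum_{\substack{|I|=|J|=k\\ I\ni a,\ J\ni b}}|\det M_{J,I}|^2 .
\]
Hadamard's inequality gives $\sum_I|\det M_{J,I}|^2=\det(MM^*)_{J,J}\le\prod_{i\in J}\|\row_iM\|^2$. Therefore
\[
\sum_a\sigma_{ab}^2\le\frac{\|\row_bM\|^2}{n}\sum_{k=1}^KkZ(M)^{k-1}.
\]
It follows that $\sum_{a,b}\sigma_{ab}^2\le C_H$ and $\max_{a,b}\sigma_{ab}^2\le C_H\eps$.

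The product $\zeta D_{ab}$ is multilinear of degree at most $K$. By \eqref{eq:taylor}, \eqref{eq:swap} and Lemma \ref{lem:poly}(ii), one replacement costs at most $C\sigma_{ab}^2(\omega(L)+L\sigma_{ab})$, for any $L>0$. Summing over $(a,b)$,
\[
\limsup_{n\to\infty}|\E\Phi(\be(X_1M))-\E\Phi(\be(G_1M))|\le C/H+C_H\big(\omega(L)+L\sqrt\eps\big).
\]
Let $\eps\to0$, then $L\to\infty$, and then $H\to\infty$.
\end{proof}

\subsection{Replacing the Remaining Factors}

We first record the gain that comes from an even test function.

\begin{lemma}\label{lem:even}
Let $\Psi:\C^K\to\R$ be even, with bounded derivatives up to order four. Let $\xi_1,g_1,\dots,\xi_n,g_n$ be independent admissible variables, where $\xi_b$ and $g_b$ have the same covariance in $\R^2$. Let $D_1,\dots,D_n\in\C^K$ be deterministic, and put $\Delta^2:=\sum_b\|D_b\|^2$. Then, for every $L\ge1$,
\[
\Big|\E\Psi\Big(\sum_b\xi_bD_b\Big)-\E\Psi\Big(\sum_bg_bD_b\Big)\Big|\le C\sum_b\|D_b\|^p\big(\eta(L)+L^4\Delta^{4-p}\big).
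\]
The constant depends only on $K$ and the bounds on the derivatives.
\end{lemma}

\begin{proof}
The third derivatives of $\Psi$ vanish at the origin and are Lipschitz. Hence
\begin{equation}\label{eq:taylor2}
|\mathcal R_\Psi(y,h)|\le C\|h\|^3(\|y\|+\|h\|).
\end{equation}
Apply \eqref{eq:swap} with $y=\sum_{i<b}\xi_iD_i+\sum_{i>b}g_iD_i$, and note that $\E\|y\|\le\Delta$. Let $\zeta$ be $\xi_b$ or $g_b$. By \eqref{eq:taylor}, the event $\{|\zeta|>L\}$ contributes at most $C\eta(L)\|D_b\|^p$ to $\E|\mathcal R_\Psi(y,\zeta D_b)|$. By \eqref{eq:taylor2}, its complement contributes at most
\[
CL^4\|D_b\|^3\Delta\le CL^4\|D_b\|^p\Delta^{4-p}.
\]
Summing over $b$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:rest}
We have $\E\Phi(\be(G_1M))-\E\Phi(\be(P_n^G))\to0$.
\end{lemma}

\begin{proof}
We may assume $m\ge2$. Fix $H>1$ and $L\ge1$.

\smallskip
\emph{Step 1: A stopped telescoping sum.}
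List the $N:=(m-1)n$ rows of $X_2,\dots,X_m$ as follows: rows $1,\dots,n$ of $X_m$, then rows $1,\dots,n$ of $X_{m-1}$, and so on. Let $\cF_t$ be generated by the first $t$ rows in the list, and write $\E_t:=\E[\,\cdot\mid\cF_t]$. Let $P^{(t)}$ be the product obtained from $P_n^G$ by substituting these $t$ rows for their Gaussian counterparts. Then $P^{(0)}=P_n^G$ and $P^{(N)}=G_1M$. Define
\[
U_t:=\E_t\Phi(\be(P^{(t)})),\qquad Z_t:=\E_tZ(M).
\]
Let $\nu$ be the first $t$ with $Z_t>H$, and set $\nu=N$ if there is none. The martingale $(Z_t)$ is nonnegative with mean one, so $\P(\nu<N)\le1/H$ by Doob's inequality. Consequently,
\begin{equation}\label{eq:telescope}
|\E U_N-U_0|\le\frac CH+\sum_{t=0}^{N-1}\E\big[\ind{t<\nu}\,|\E_tU_{t+1}-U_t|\big].
\end{equation}

Fix $t<N$, and suppose the next row in the list is row $a$ of $X_j$, where $j\ge2$. Put
\[
A:=G_2\cdots G_{j-1},\qquad R:=X_{j+1}\cdots X_m .
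\]
The matrix $R$ is $\cF_t$-measurable. By Lemma \ref{lem:second},
\[
Z_t=\frac1n\sum_{i<a}\|\row_i(X_jR)\|^2+\frac{n-a+1}{n}Z(R).
\]
In particular, the martingale equals $Z(R)$ just before the first row of $X_j$ is revealed. If $j<m$, it equals $Z(X_{j+2}\cdots X_m)$ just before the first row of $X_{j+1}$ is revealed. So on $\{t<\nu\}$,
\begin{equation}\label{eq:good}
\frac1n\sum_{i<a}\|\row_i(X_jR)\|^2\le H,\qquad Z(R)\le H,\qquad Z(X_{j+2}\cdots X_m)\le H .
\end{equation}

\smallskip
\emph{Step 2: Linearity and symmetry in one row.}
Let $X^\circ$ agree with $X_j$ above row $a$ and with $G_j$ below row $a$, and let its $a$th row be zero. Let $u_a$ be the $a$th coordinate vector, and set
\[
M^\circ:=AX^\circ R,\qquad P^\circ:=G_1M^\circ,\qquad v:=G_1Au_a .
\]
Both $P^{(t+1)}$ and $P^{(t)}$ have the form $P^\circ+n^{-1/2}v\sum_bx_b\row_bR$. Here $x$ is the $a$th row of $\sqrt nX_j$ or of $\sqrt nG_j$, respectively. Both rows are independent of $\cF_t$, $P^\circ$ and $v$ jointly.

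Adding a rank one matrix $vw^T$ changes each minor by a bilinear function of $(v,w)$. Hence
\[
\be\Big(P^\circ+n^{-1/2}v\sum_bx_b\row_bR\Big)=\be(P^\circ)+\sum_bx_bD_b,
\]
where $D_b:=\be(P^\circ+n^{-1/2}v\row_bR)-\be(P^\circ)$ is linear in $v$.

Now change the sign of the $a$th column of $G_{j-1}$. This preserves the conditional law given $\cF_t$. It fixes $P^\circ$, because row $a$ of $X^\circ$ vanishes, and it sends $v$ to $-v$. It therefore changes the sign of every $D_b$. So, for either choice of $x$,
\[
\E_t\Phi\Big(\be(P^\circ)+\sum_bx_bD_b\Big)=\E_t\Psi\Big(\sum_bx_bD_b\Big),
\]
where $\Psi(y):=\frac12\big(\Phi(\be(P^\circ)+y)+\Phi(\be(P^\circ)-y)\big)$. This function is even, and its derivatives obey the same bounds as those of $\Phi$. Applying Lemma \ref{lem:even} conditionally on $\cF_t$, $P^\circ$ and $v$, we obtain
\begin{equation}\label{eq:onerow}
|\E_tU_{t+1}-U_t|\le C\sum_b\E_t\Big[\|D_b\|^p\big(\eta(L)+L^4\Delta^{4-p}\big)\Big],
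\end{equation}
where $\Delta^2:=\sum_b\|D_b\|^2$.

\smallskip
\emph{Step 3: The size of $D_b$.}
We claim that on $\{t<\nu\}$,
\begin{equation}\label{eq:D}
\big(\E_t\|D_b\|^4\big)^{1/4}\le C_H\,n^{-1}\|\row_bR\| .
\end{equation}
The $k$th coordinate of $D_b$ is
\[
D_{b,k}=e_k(G_1(M^\circ+V))-e_k(G_1M^\circ),\qquad V:=n^{-1/2}Au_a\row_bR .
\]
Since $V$ has rank at most one, the map $y\mapsto\wedge^k(M^\circ+yV)$ is affine. Its slope is the restriction to antisymmetric tensors of the sum of the $k$ operators $M^\circ\otimes\dots\otimes V\otimes\dots\otimes M^\circ$. Thus
\[
\|\wedge^k(M^\circ+V)-\wedge^kM^\circ\|_2\le k\|M^\circ\|_2^{k-1}\|V\|_2 .
\]
The matrices $M^\circ$ and $V$ do not involve $G_1$. Integrating over $G_1$ by means of \eqref{eq:iso} and Lemma \ref{lem:poly}(i) gives
\[
\E_t|D_{b,k}|^4\le Cn^{-4}\|\row_bR\|^4\;\E_t\big[Z(M^\circ)^{2k-2}\|Au_a\|^4\big].
\]
By Lemma \ref{lem:gauss}, every moment of $\|Au_a\|$ is bounded. By \eqref{eq:good}, we have $Z(X^\circ R)\le H+Z(G_jR)$. Two more applications of Lemma \ref{lem:gauss} give, for every integer $r\ge1$,
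\[
\E_tZ(M^\circ)^r\le C_r\,\E_t\big(H+Z(G_jR)\big)^r\le C_rH^r .
\]
The Cauchy--Schwarz inequality now proves \eqref{eq:D}.

\smallskip
\emph{Step 4: Summation.}
On $\{t<\nu\}$, Minkowski's inequality and \eqref{eq:D} give
\[
(\E_t\Delta^4)^{1/2}\le C_Hn^{-2}\|R\|_2^2\le C_Hn^{-1}.
\]
Apply H\"older's inequality in \eqref{eq:onerow} with exponents $4/p$ and $4/(4-p)$. Since $4-p\ge1$, we get
\[
\ind{t<\nu}|\E_tU_{t+1}-U_t|\le C_H\,n^{-p}\big(\eta(L)+L^4n^{-1/2}\big)\,\ind{t<\nu}\sum_b\|\row_bR\|^p .
\]
If $j=m$, the last sum equals $n$. If $j<m$, put $R':=X_{j+2}\cdots X_m$. Given $R'$, each row of $R=X_{j+1}R'$ is a linear form with second moment $Z(R')$. By \eqref{eq:good} and Lemma \ref{lem:poly}(iii),
\[
\E\Big[\ind{t<\nu}\sum_b\|\row_bR\|^p\Big]\le\E\Big[\ind{Z(R')\le H}\sum_b\|\row_bR\|^p\Big]\le C_Hn .
\]
The sum in \eqref{eq:telescope} has fewer than $mn$ terms, and $p=2+\delta$. Therefore
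\[
|\E U_N-U_0|\le\frac CH+C_H\,\frac m{n^\delta}\big(\eta(L)+L^4n^{-1/2}\big).
\]
Let $n\to\infty$, then $L\to\infty$, and then $H\to\infty$.
\end{proof}

\section{Gaussian Products with $m=o(n)$}\label{sec:sub}

In this section and the next, write
\[
P_n^G=\Gamma S,\qquad \Gamma:=\sqrt n\,G_1,\qquad S:=n^{-1/2}G_2\cdots G_m .
\]
Let $s_{n,1}\ge s_{n,2}\ge\cdots$ be the singular values of $S$, padded with zeros, and put
\[
W_n:=\sum_is_{n,i}^2=Z(G_2\cdots G_m).
\]
By Lemmas \ref{lem:second} and \ref{lem:gauss}, for all integers $k,r\ge1$,
\begin{equation}\label{eq:sing}
\E W_n=1,\qquad \E W_n^r\le e^{r^2m/n},\qquad k!\,\E e_k(S^*S)=\vartheta_k^m .
\end{equation}
For $k=2$, the last identity reads
\begin{equation}\label{eq:e2}
\E\Big[W_n^2-\sum_is_{n,i}^4\Big]=(1-1/n)^m .
\end{equation}

\begin{lemma}\label{lem:flat}
Under the hypotheses of Theorem \ref{thm:Gsub}, in probability,
\[
\tr SS^*\to1,\qquad \sum_is_{n,i}^4\to0,\qquad \tau_1\tr SS^T\to\tau .
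\]
\end{lemma}

\begin{proof}
By \eqref{eq:sing}, $\E W_n^2\to1$. This gives the first limit and, with \eqref{eq:e2}, the second.

For the third, put $Z'(R):=n^{-1}\sum_{a,b}R_{ab}^2$. For deterministic $R$ we have $\E Z'(G_jR)=\tau_jZ'(R)$. The rows of $G_jR$ are independent, and $\E\|\row_a(G_jR)\|^4\le CZ(R)^2$ by Lemma \ref{lem:poly}(i). So the variance of $Z'(G_jR)$ is at most $CZ(R)^2/n$. The errors from successive factors are orthogonal, and $|\tau_j|\le1$. By Lemma \ref{lem:gauss},
\[
\E|\tr SS^T-\tau_2\cdots\tau_m|^2\le C\,\frac mn\,e^{4m/n}\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gsub}]
Gaussian laws are determined by their moments. It suffices to find the limiting mean of a product of traces $\tr(\Gamma S)^{k_1},\dots,\tr(\Gamma S)^{k_d}$, some of which may be conjugated.

Let $\mathcal I$ index the occurrences of $\Gamma$ in this product. Let $\pi$ be the permutation of $\mathcal I$ that advances cyclically within each trace. The product is the sum, over all indices $(a_i,b_i)_{i\in\mathcal I}$, of
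\[
\prod_{i\in\mathcal I}\Gamma_{a_ib_i}S_{b_ia_{\pi(i)}},
\]
with the appropriate factors conjugated. We integrate over $\Gamma$ by Wick's formula. This gives a sum over the fixed point free involutions $\sigma$ of $\mathcal I$. The involution $\sigma$ imposes $a_i=a_{\sigma(i)}$ and $b_i=b_{\sigma(i)}$. Each of its pairs carries the weight $\tau_1$, $1$ or $\bar\tau_1$, according as zero, one or two of its members are conjugated.

The $i$th copy of $S$ then shares its row index with copy $\sigma(i)$, and its column index with copy $\pi^{-1}\sigma\pi(i)$. The union of these two matchings is a disjoint union of even cycles, and the sum over indices factors over these cycles. A cycle of length $2l$ contributes the trace of a product of $2l$ matrices from $\{S,\bar S,S^T,S^*\}$. By H\"older's inequality for Schatten norms, this trace has modulus at most $\sum_is_{n,i}^{2l}$. For $l\ge2$ it tends to zero in probability, by Lemma \ref{lem:flat}.

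Thus only the involutions with $\sigma=\pi^{-1}\sigma\pi$ survive. For these, Lemma \ref{lem:flat} shows that each pair contributes $\tau$, $1$ or $\bar\tau$ in the limit. Every term is bounded by a power of $W_n$, so \eqref{eq:sing} lets us pass to the limit in expectation.

An involution commuting with $\pi$ permutes the cycles of $\pi$. It may exchange two cycles of the same length $k$. There are $k$ ways to do so, with total weight $k\tau^k$, $k$ or $k\bar\tau^k$. It may also map a cycle of length $k$ to itself. Then $k$ is even and $\sigma=\pi^{k/2}$ on that cycle, with weight $\tau^{k/2}$ or $\bar\tau^{k/2}$. The sum over all these choices is Wick's formula for Gaussian variables with the means and covariances \eqref{eq:T}.
\end{proof}

\section{Gaussian Products in the Critical Regime}\label{sec:critical}

In this section $\beta\in\{1,2\}$ and $m/n\to\alpha\in(0,\infty)$. The $G_j$ are now Ginibre matrices. Their laws are invariant under left and right multiplication by orthogonal or unitary matrices, respectively.

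We use the following diffusion approximation \cite[Chapter 7, Corollary 4.2]{EK}. Consider Markov chains in $\R^d$, indexed by $n$, with a common starting point. Suppose that, locally uniformly in the current state,
\begin{itemize}
\item $n$ times the first and second moments of a step converge to the drift and diffusion matrix of a stochastic differential equation with Lipschitz coefficients;
\item $n$ times the fourth moment of a step tends to zero.
\end{itemize}
Then the chains, sped up by the factor $n$, converge in distribution as processes to the solution of that equation.

\begin{lemma}\label{lem:corner}
For fixed $r$, the upper left $r\times r$ corner of $nS^*S$ converges in distribution to $Y_r(\alpha)^*Y_r(\alpha)$.
\end{lemma}

\begin{proof}
The corner is the Gram matrix of the first $r$ columns of $G_2\cdots G_m$. Let $\mathcal W:=n^{-1}\sum_{i\le n}h_ih_i^*$, with $h_i$ as in \eqref{eq:s}. Suppose a deterministic $n\times r$ matrix $F$ has Gram matrix $Y^*Y$, where $Y$ is $r\times r$. Then $G_jF$ has Gram matrix distributed as $Y^*\mathcal WY$. So the corner has the law of $Y^*Y$, where $Y$ is the state after $m-1$ steps of the chain $Y\mapsto\mathcal W^{1/2}Y$. The chain starts at $I$ and uses an independent copy of $\mathcal W$ at each step.

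The matrix $\Xi:=\sqrt n(\mathcal W-I)$ is centered, has the covariance of $B_r(1)$, and has bounded moments of every order. In particular, $\E\Xi^2=(r-1+2/\beta)I$. For all $x\ge-1$ we have $|\sqrt{1+x}-1-x/2+x^2/8|\le C|x|^3$. Hence
\[
\mathcal W^{1/2}-I=\frac{\Xi}{2\sqrt n}-\frac{\Xi^2}{8n}+O\big(n^{-3/2}\|\Xi\|_2^3\big).
\]
The hypotheses of the diffusion approximation therefore hold, with limit \eqref{eq:sde}. The limit has continuous paths and $(m-1)/n\to\alpha$, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem:sconv}
Proposition \ref{prop:s} holds, and $(s_{n,i})_i\to(s_i)_i$ in distribution in $\ell^2$.
\end{lemma}

\begin{proof}
We have $s_{n,k}^{2k}\le e_k(S^*S)$. By Jensen's inequality and \eqref{eq:sing},
\begin{equation}\label{eq:stail}
\E s_{n,k}^2\le\vartheta_k^{m/k}\le e^{-m(k-1)/(2n)} .
\end{equation}
So the sequences $(s_{n,i})_i$ are tight in $\ell^2$. Let $(s_i)$ be a subsequential limit. By Fatou's lemma, $\E s_k^2\le e^{-\alpha(k-1)/2}$.

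By right invariance, the corner in Lemma \ref{lem:corner} has the law of $\sum_{i\le n}s_{n,i}^2h_{n,i}h_{n,i}^*$. Here $h_{n,i}$ is $\sqrt n$ times the vector of the first $r$ entries in column $i$ of an independent Haar matrix. Realizing the Haar matrix by the Gram--Schmidt procedure shows that any fixed number of the $h_{n,i}$ converge jointly to independent standard Gaussian vectors. The terms with $i>l$ have total expected trace $r\sum_{i>l}\E s_{n,i}^2$, which is uniformly small for large $l$ by \eqref{eq:stail}. Passing to the limit and using Lemma \ref{lem:corner} gives \eqref{eq:s}.

It remains to show that \eqref{eq:s} determines the law of $(s_i)$. The matrix $r^{-1}\sum_is_i^2h_ih_i^*$ has the same nonzero eigenvalues as the operator $(r^{-1}s_is_jh_i^*h_j)_{i,j}$ on $\ell^2$. Given $(s_i)$, the squared Hilbert--Schmidt distance from this operator to $\diag(s_i^2)$ has mean at most $2(\sum_is_i^2)^2/r$. By Weyl's inequality, for each $k$ the $k$th largest eigenvalue converges in probability to $s_k^2$ as $r\to\infty$. Thus the laws in \eqref{eq:s} determine the finite dimensional distributions of $(s_i)$, and all subsequential limits coincide.
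\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gcrit}]
By the singular value decomposition of $S$ and the invariance of $\Gamma$, the vector $\be(P_n^G)$ has the law of $\be(\Gamma\diag(s_{n,i}))$. By Lemma \ref{lem:sconv} and Skorokhod's theorem, we may assume that $(s_{n,i})_i\to(s_i)_i$ almost surely in $\ell^2$. We may also take $\Gamma$ to be the $n\times n$ corner of the array defining $\cK_\alpha$, independent of all these sequences.

Write $s_I:=\prod_{i\in I}s_i$, and similarly $s_{n,I}$. Then
\[
e_k(\Gamma\diag(s_{n,i}))-e_k(\cK_\alpha)=\sum_{|I|=k}(s_{n,I}-s_I)\det\Gamma_{I,I}.
\]
Given the sequences, the second moment of this difference is
\[
k!\sum_{|I|=k}(s_{n,I}-s_I)^2\le\big\|(s_{n,i})_i^{\otimes k}-(s_i)_i^{\otimes k}\big\|^2\longrightarrow0 .
\]
This proves that $\be(P_n^G)\to\be(\cK_\alpha)$ in distribution.

Now put $W:=\sum_is_i^2$. The variable $\tr\cK_\alpha=\sum_is_i\Gamma_{ii}$ has the law of $\sqrt W\,h$, where $h$ is an independent standard Gaussian. The moment bounds \eqref{eq:sing} allow us to pass to the limit in $\E W_n=1$ and in \eqref{eq:e2}. This gives
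\begin{equation}\label{eq:lim1}
\E W=1,\qquad \E\Big[W^2-\sum_is_i^4\Big]=e^{-\alpha}.
\end{equation}
In particular, $\E|\tr\cK_\alpha|^2=1$.

For $r=1$, the solution of \eqref{eq:sde} satisfies $Y_1(\alpha)^2=\exp(B_1(\alpha)-\alpha/\beta)$. Taking second moments in \eqref{eq:s}, we find
\begin{equation}\label{eq:lim2}
\E\Big[W^2+\frac2\beta\sum_is_i^4\Big]=e^{2\alpha/\beta}.
\end{equation}
Since $\E|h|^4=1+2/\beta$, equations \eqref{eq:lim1} and \eqref{eq:lim2} yield
\[
\E|\tr\cK_\alpha|^4=\Big(1+\frac2\beta\Big)\E W^2=e^{2\alpha/\beta}+\frac2\beta e^{-\alpha}>1+\frac2\beta .
\]
The variable $\tr\cK_\alpha$ has the mean and covariance of $h$ but a larger fourth moment, so it is not Gaussian.

Finally, the Cauchy--Schwarz inequality gives $\sum_is_i^2|h_i|\le\sqrt W\,(\sum_is_i^2|h_i|^2)^{1/2}$. Taking expectations given $(s_i)$ and using \eqref{eq:s} with $r=1$, we obtain
\[
\E|\tr\cK_\alpha|=\E\sqrt W\;\E|h|\le\E Y_1(\alpha)=e^{-\alpha/(4\beta)} .\qedhere
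\]
\end{proof}

\appendix

\section{Truncation Arguments}\label{app:trunc}

The following lemma was used for Theorem \ref{thm:sharp}(ii). The idea is that entries too large to occur can still carry enough variance to affect the normalization of a long product.

\begin{lemma}\label{lem:trunc}
Let $\xi$ be an atom variable, let $\theta>\kappa:=\kappa(\xi)$, and put $l:=\lceil n^\theta\rceil-1$. Let $R_l$ be a product of $l$ independent normalized iid matrices with atom variable $\xi$. Then $Z(R_l)\to0$ in probability along a subsequence of values of $n$.
\end{lemma}

\begin{proof}
Since $\theta(2+\kappa)>\kappa(2+\theta)$, we can choose $\eps>0$ so small that
\[
\gamma:=\frac{2+\kappa-2\eps}{2+\theta}\in(0,1)\qquad\text{and}\qquad\theta\gamma>\kappa+\eps .
\]
Let $V(t):=\E|\xi|^2\ind{|\xi|>t}$. There is a sequence $t\to\infty$ along which $V(t)\ge t^{-\kappa-\eps}$, because otherwise $\E|\xi|^{2+\kappa+\eps/2}$ would be finite. We work along this sequence, with $n:=\lfloor t^\gamma\rfloor$.

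Form $\tilde R_l$ by replacing each copy of $\xi$ with $\tilde\xi:=\xi\ind{|\xi|\le t}$. Since $\E|\xi|^{2+\kappa-\eps}<\infty$,
\[
\P(\tilde R_l\ne R_l)\le Cn^{2+\theta}t^{-(2+\kappa-\eps)}\le Ct^{-\eps}\to0 .
\]
The variable $\tilde\xi$ has variance at most $1-V(t)$, and $|\E\tilde\xi|\le V(t)/t$. For a truncated factor $\tilde X$, a deterministic vector $v$ and large $t$, it follows that
\[
\E\|\tilde Xv\|^2\le(1-V(t))\|v\|^2+\frac{V(t)^2}{t^2}\Big|\sum_bv_b\Big|^2\le\Big(1-\frac{V(t)}2\Big)\|v\|^2 .
\]
The last step uses $|\sum_bv_b|^2\le n\|v\|^2$ and $n\le t$. Iterating, we get $\E Z(\tilde R_l)\le e^{-lV(t)/2}$. This tends to zero, because $lV(t)\ge ct^{\theta\gamma-\kappa-\eps}\to\infty$.
\end{proof}

\section{Useful Lemmas}\label{app:lemmas}

We begin with a vector valued form of Bonami's inequality; compare \cite{MOO}. For a finite set $I$, write $\zeta^I:=\prod_{i\in I}\zeta_i$.

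\begin{lemma}\label{lem:bonami}
Let $\zeta_1,\dots,\zeta_N$ be independent centered complex variables with $\E|\zeta_i|^4\le A$. If $Q=\sum_Ic_I\zeta^I$ with $c_I\in\C^d$, then
\[
(\E\|Q\|^4)^{1/2}\le\sum_I(4\sqrt A)^{|I|}\|c_I\|^2 .
\]
\end{lemma}

\begin{proof}
For $x,y\in\C^d$, expanding the square of $\|x+y\|^2$ gives
\[
\|x+y\|^4\le\|x\|^4+4\|x\|^2\operatorname{Re}\langle x,y\rangle+8\|x\|^2\|y\|^2+3\|y\|^4 .
\]
Write $Q=Q_0+\zeta_NQ_1$, where $Q_0$ and $Q_1$ do not involve $\zeta_N$. Take $x=Q_0$ and $y=\zeta_NQ_1$. The term linear in $y$ has mean zero. The Cauchy--Schwarz inequality then gives
\[
\E\|Q\|^4\le\big((\E\|Q_0\|^4)^{1/2}+4\sqrt A\,(\E\|Q_1\|^4)^{1/2}\big)^2 .
\]
The lemma follows by induction on $N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
Write $Q=\sum_Ic_I\zeta^I$. By scaling we may assume $\sigma^2=\sum_I\|c_I\|^2=1$. Part (i) is Lemma \ref{lem:bonami} with $A=3$.

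For (ii), let $u\ge1$, and let $Q'$ be the same polynomial evaluated at
\[
\zeta_i':=\zeta_i\ind{|\zeta_i|\le u}-\E\zeta_i\ind{|\zeta_i|\le u}.
\]
These variables are centered and bounded by $2u$. They satisfy $\E|\zeta_i'|^2\le1$ and $\E|\zeta_i-\zeta_i'|^2\le\eta(u)$. The differences $\zeta^I-(\zeta')^I$ are orthogonal for distinct $I$, and each has $L^2$ norm at most $K\sqrt{\eta(u)}$. Thus $\E\|Q-Q'\|^2\le K^2\eta(u)$. Lemma \ref{lem:bonami} gives $\E\|Q'\|^4\le C_{K,u}$. Since $\P(\|Q\|>L)\le L^{-2}$, we conclude that
\[
\E\|Q\|^2\ind{\|Q\|>L}\le2K^2\eta(u)+2C_{K,u}^{1/2}/L .
\]
Let $\omega(L)$ be the infimum of the right side over $u\ge1$.

For (iii), the Marcinkiewicz--Zygmund inequality and Minkowski's inequality in $L^{p/2}$ give, for scalars $c_i$,
\[
\Big(\E\Big|\sum_ic_i\zeta_i\Big|^p\Big)^{2/p}\le C\sum_i|c_i|^2(\E|\zeta_i|^p)^{2/p}\le C\sum_i|c_i|^2 .
\]
A second use of Minkowski's inequality, over the $d$ coordinates of $Q$, completes the proof.
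\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A. Ahn, \emph{Extremal singular values of random matrix products and Brownian motion on $\mathrm{GL}(N,\mathbb C)$}, Probab. Theory Related Fields \textbf{187} (2023).

\bibitem{AB} G. Akemann, S.-S. Byun, \emph{The product of $m$ real $N\times N$ Ginibre matrices: real eigenvalues in the critical regime $m=O(N)$}, Constr. Approx. \textbf{59} (2024).

\bibitem{BCG} C. Bordenave, D. Chafa\"i, D. Garc\'ia-Zelada, \emph{Convergence of the spectral radius of a random matrix through its characteristic polynomial}, Probab. Theory Related Fields \textbf{182} (2022); {\tt arXiv:2012.05602}.

\bibitem{CES1} G. Cipolloni, L. Erd\H{o}s, D. Schr\"oder, \emph{Central limit theorem for linear eigenvalue statistics of non-Hermitian random matrices}, Comm. Pure Appl. Math. \textbf{76} (2023); {\tt arXiv:1912.04100}.

\bibitem{CES2} G. Cipolloni, L. Erd\H{o}s, D. Schr\"oder, \emph{Fluctuation around the circular law for random matrices with real entries}, Electron. J. Probab. \textbf{26} (2021).

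\bibitem{CO} N. Coston, S. O'Rourke, \emph{Gaussian fluctuations for linear eigenvalue statistics of products of independent iid random matrices}, J. Theoret. Probab. \textbf{33} (2020); {\tt arXiv:1809.08367}.

\bibitem{EK} S. N. Ethier, T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, New York, 1986.

\bibitem{HL} W. Hachem, M. Louvaris, \emph{On the spectral radius and the characteristic polynomial of a random matrix with independent elements and a variance profile}, {\tt arXiv:2501.03657}.

\bibitem{H1} Y. Han, \emph{Finite rank perturbation of non-Hermitian random matrices: heavy tail and sparse regimes}, {\tt arXiv:2407.21543}.

\bibitem{H2} Y. Han, \emph{Spectral radius concentration for inhomogeneous random matrices with independent entries}, {\tt arXiv:2501.01079}.

\bibitem{HJ} B. Hanin, T. Jiang, \emph{Global universality of singular values in products of many large random matrices}, {\tt arXiv:2503.07872}.

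\bibitem{HN} B. Hanin, M. Nica, \emph{Products of many large random matrices and gradients in deep neural networks}, Comm. Math. Phys. \textbf{376} (2020); {\tt arXiv:1812.05994}.

\bibitem{JQ} T. Jiang, Y. Qi, \emph{Spectral radii of large non-Hermitian random matrices}, J. Theoret. Probab. \textbf{30} (2017).

\bibitem{KOV} P. Kopel, S. O'Rourke, V. Vu, \emph{Random matrix products: universality and least singular values}, Ann. Probab. \textbf{48} (2020); {\tt arXiv:1802.03004}.

\bibitem{LNR} M. B. Li, M. Nica, D. M. Roy, \emph{The neural covariance SDE: shaped infinite depth-and-width networks at initialization}, {\tt arXiv:2206.02768}.

\bibitem{LW} D.-Z. Liu, Y. Wang, \emph{Phase transitions for infinite products of large non-Hermitian random matrices}, {\tt arXiv:1912.11910}.

\bibitem{MM} Y. Ma, X. Meng, \emph{From Gaussian to Gumbel: extreme eigenvalues of complex Ginibre products with exact rates}, {\tt arXiv:2604.13134}.

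\bibitem{MOO} E. Mossel, R. O'Donnell, K. Oleszkiewicz, \emph{Noise stability of functions with low influences: invariance and optimality}, Ann. of Math. \textbf{171} (2010), 295--341.

\bibitem{NP} I. Nourdin, G. Peccati, \emph{Universal Gaussian fluctuations of non-Hermitian matrix ensembles: from weak convergence to almost sure CLTs}, ALEA \textbf{7} (2010), 341--375.

\bibitem{OV} G. Olshanski, A. Vershik, \emph{Ergodic unitarily invariant measures on the space of infinite Hermitian matrices}, Amer. Math. Soc. Transl. Ser. 2 \textbf{175} (1996), 137--175.

\bibitem{OR} S. O'Rourke, D. Renfrew, \emph{Central limit theorem for linear eigenvalue statistics of elliptic random matrices}, J. Theoret. Probab. \textbf{29} (2016), 1121--1191.

\bibitem{RiS} B. Rider, J. W. Silverstein, \emph{Gaussian fluctuations for non-Hermitian random matrix ensembles}, Ann. Probab. \textbf{34} (2006), 2118--2143.

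\bibitem{R} V. I. Rotar', \emph{Limit theorems for polylinear forms}, J. Multivariate Anal. \textbf{9} (1979), 511--530.

\bibitem{S} B. Simon, \emph{Trace Ideals and Their Applications}, second edition, Amer. Math. Soc., Providence, 2005.

\end{thebibliography}
\end{document}
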